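\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,top=24mm,bottom=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Core}{\mathcal C}
\DeclareMathOperator{\ex}{ex}
\title{A Short Proof of the Nucleolus Formula\\[2pt]for $S$-$T$ Transversal Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the $S$-$T$ transversal game, a set of edges is worth as many units as it has disjoint $S$-$T$ connectors. Liu, Xiao and Fang proved that, if the core is nonempty, Maschler's scheme stops after at most two linear programs and the nucleolus is proportional to a vector of longest path lengths in two partial orders. We give a shorter proof, based on the integrality of this vector. It derives the formula by elementary arguments from Farkas' lemma and the connector packing theorem of Keijsper and Schrijver. On a graph with $m$ edges, the resulting algorithm needs one maximum connector packing and $O(m^2)$ further operations.
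\end{abstract}

\section{Introduction}

Consider a graph whose vertices are divided into two classes $S$ and $T$. A set of edges is an $S$-$T$ connector if it contains a path from every vertex to the opposite class. Keijsper and Schrijver~\cite{KS} determined the largest number of disjoint connectors, and Keijsper~\cite{Keij} showed how to find them in polynomial time. Liu, Xiao and Fang~\cite{LXF} defined the \emph{$S$-$T$ transversal game}, in which the edges are the players and a coalition earns one unit for each connector it can pack. For $|S|=1$ this is the network strength game of Ba\"iou and Barahona~\cite{BB}.

The nucleolus~\cite{Schmeidler} is the outcome of a sequence of linear programs known as Maschler's scheme~\cite{MPS}. In several games it can be read from the levels of a partial order on blocks of players. This is known for spanning connectivity games~\cite{ALPS}, for network strength games~\cite{BB} and arboricity games~\cite{XF} with nonempty core, and for matroid packing and covering games~\cite{MP,Prime}. An $S$-$T$ transversal game has two such orders, and an edge draws its payoff from both. The main theorem of Liu, Xiao and Fang~\cite[Theorem~5.6]{LXF} concerns a core with more than one allocation. It states that the second program has a unique optimum, proportional to a vector $h$ obtained from longest paths with arc lengths $1$ and $\frac12$.

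Their proof determines the whole feasible region of the second program. It obtains the orders from weight splitting for matroid intersection and from minimum cuts. It then represents excesses by integer directions in a tangent cone, turns these into circulations on a contracted digraph, decomposes the circulations into cycles, and shifts prices to pass from cycle inequalities to arc inequalities.

We prove the same theorem without describing the feasible region, and so avoid these steps. We first show that an integer linear form which is nonnegative on certain tight edge sets is a sum of excesses. This one lemma yields the core and also the optimality of $h$. We then observe that $h$ is an integer point in the relative interior of the cone generated by the core. At the normalized vector, every excess is therefore a multiple of the claimed optimal value, and only fixed coalitions can have excess zero. This gives feasibility. Finally, the payoff of an edge $e$ is a sum of $h_e$ integer forms, each at least the objective value. This gives optimality and uniqueness.

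The description of the core, the blocks, their incidence graph and the arc lengths are due to Liu, Xiao and Fang~\cite{LXF}. The replication of edges in Lemma~\ref{lem:sum} comes from their Lemma~5.2, and Lemma~\ref{lem:cover} is the part of their Lemma~4.5 that we need, with a more direct form of their argument. Reading blocks from the exchange graph of a packing follows~\cite{MP,Prime}, and summing inequalities along a longest chain is the usual last step in the papers cited above. All of these ingredients are proved here.

\section{Preliminaries}

\subsection{Cooperative games}
Let $N$ be a finite set of players and let $v:2^N\to\mathbb R$ satisfy $v(\varnothing)=0$. For a coalition $C\subseteq N$ and $x\in\mathbb R^N$, we denote the incidence vector of $C$ by $\chi^C$ and put $x(C)=\sum_{e\in C}x_e$. The \emph{excess} of $C$ is $\ex(C,x)=x(C)-v(C)$. An \emph{allocation} is a vector with $x(N)=v(N)$ at which no singleton has negative excess. The \emph{core} $\Core$ is the set of allocations at which no coalition has negative excess. The \emph{nucleolus} is the allocation whose list of excesses, sorted in nondecreasing order, is lexicographically largest~\cite{Schmeidler}.

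Suppose that $\Core\ne\varnothing$. Call a coalition \emph{fixed} if its excess is constant on $\Core$, and \emph{unfixed} otherwise. The first program of Maschler's scheme~\cite{MPS}, in the form used in~\cite{LXF}, maximizes the least excess over all coalitions, including $N$. Its optimal allocations form the core. If there is only one, it is the nucleolus. If there are several, the second program is
\[
 (\mathrm{LP}_2)\qquad
 \max\{\varepsilon:\ x\in\Core,\ \ex(C,x)\ge\varepsilon\text{ for every unfixed }C\}.
\]
The nucleolus is among the optimal allocations of this program.

\subsection{The \texorpdfstring{$S$-$T$}{S-T} transversal game}
Let $G=(V,E)$ be a loopless graph with $m$ edges, possibly parallel, and let $S$ and $T$ be nonempty sets partitioning $V$. An edge is \emph{internal} if its ends lie in the same class, and a \emph{cross edge} otherwise. A \emph{connector} is a set $B\subseteq E$ such that no component of $(V,B)$ lies within one class. In the game $(E,v)$, the value $v(C)$ is the largest number of pairwise disjoint connectors inside $C$. Put $k=v(E)$. As in~\cite{LXF}, we take $|V|\ge3$ and $k\ge1$, since otherwise there is only one allocation. Then a single edge has value zero and an inclusionwise minimal connector has value one.

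For a \emph{side} $i\in\{S,T\}$, let $H_i$ be the graph with edge set $E$ obtained by contracting the class $i$ to one vertex. A cross edge meets the contracted vertex in both graphs, and an internal edge is a loop in exactly one of them. We say that $F\subseteq E$ \emph{spans} $H_i$ if $(V(H_i),F)$ is connected. Bridges and components of $F$ refer to this subgraph. Every connector spans both $H_S$ and $H_T$.

\subsection{The packing theorem and tight sets}
A \emph{subpartition} of a class is a family $\mathcal W$ of disjoint nonempty subsets of it. Let $D(\mathcal W)$ be the set of edges that have exactly one end in some member of $\mathcal W$.

\begin{theorem}[Keijsper and Schrijver~\cite{KS}]\label{thm:KS}
A graph with vertex classes $S$ and $T$, parallel edges allowed, has $j$ pairwise disjoint connectors if and only if $|D(\mathcal W)|\ge j|\mathcal W|$ for every subpartition $\mathcal W$ of $S$ or of $T$.
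\end{theorem}

For $U\subseteq E$, let $c_i(U)$ be the number of components of $H_i-U$ minus one. If $\mathcal W$ is a subpartition of the class opposite to $i$, its members are unions of components of $H_i-D(\mathcal W)$ and avoid the contracted vertex. Hence
\begin{equation}\label{eq:subpartition}
 c_i(D(\mathcal W))\ge|\mathcal W|.
\end{equation}
A set that spans $H_i$ has at least $c_i(U)$ edges in $U$, so
\begin{equation}\label{eq:count}
 |C\cap U|\ge v(C)\,c_i(U)\qquad(C\subseteq E).
\end{equation}
In particular $|U|\ge k\,c_i(U)$. We call $U$ \emph{tight on side $i$} if equality holds, and \emph{tight} if it is tight on some side. Let $K\subseteq\mathbb R^E$ be the convex cone generated by the incidence vectors of the tight sets.

\section{The core}

\begin{lemma}\label{lem:sum}
Let $z\in\mathbb Z^E$ satisfy $z(U)\ge0$ for every tight set $U$. Then there are coalitions $C_1,\ldots,C_t$, not necessarily distinct, such that
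\[
 z^\top x=\sum_{j=1}^t\ex(C_j,x)\qquad\text{for every allocation }x.
\]
\end{lemma}
\begin{proof}
Put $q=1+\sum_e|z_e|$ and replace each edge $e$ by $q+z_e$ parallel copies. For each side $i$ and each $U\subseteq E$, the number of copies of edges in $U$ is
\[
 q|U|+z(U)\ge qk\,c_i(U).
\]
If $U$ is tight on side $i$, this is the hypothesis. If not, it follows from $|U|\ge k\,c_i(U)+1$ and $z(U)>-q$. By~\eqref{eq:subpartition} and Theorem~\ref{thm:KS}, the new graph has $qk$ disjoint connectors, which we may take minimal. None of them uses two copies of an edge, so each is a copy of a minimal connector of $G$. Let $C_1,\ldots,C_t$ be these connectors of $G$, together with one singleton for each unused copy. Then $\sum_j\chi^{C_j}=q\chi^E+z$ and $\sum_jv(C_j)=qk$. The identity follows because $x(E)=k$.
\end{proof}

\begin{theorem}\label{thm:core}
The core is $\Core=\{x\in K:x(E)=k\}$.
\end{theorem}
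\begin{proof}
By~\eqref{eq:count}, the inequalities $x(C)\ge v(C)x(E)/k$ hold for $x=\chi^U$ whenever $U$ is tight. They therefore hold on $K$, so every $x\in K$ with $x(E)=k$ is in the core.

Suppose that some $x\in\Core$ lies outside $K$. Since $K$ has finitely many integer generators, Farkas' lemma gives an integer vector $z$ with $z^\top x<0$ and $z(U)\ge0$ for all tight $U$. By Lemma~\ref{lem:sum}, some excess at $x$ is negative, a contradiction.
\end{proof}

Thus the core is the convex hull of the vectors $k\chi^U/|U|$ for nonempty tight $U$. This is the description in~\cite[Theorem~3.2]{LXF}, because the tight sets are the sets $D(\mathcal W)$ of size $k|\mathcal W|$. Such a set is tight by~\eqref{eq:subpartition}. Conversely, if $U$ is tight on side $i$, the components of $H_i-U$ that avoid the contracted vertex form a subpartition $\mathcal W$ with $D(\mathcal W)\subseteq U$ and $|D(\mathcal W)|\ge k|\mathcal W|=|U|$.

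\section{Edge blocks and their partial orders}

Fix a side $i$ and consider the sets that are tight on this side. The edges lying in none of them form the \emph{ground block} $0$, possibly empty. The other edges are divided into \emph{active blocks} according to which of these sets contain them. For active blocks, $Q\preceq R$ means that each of these sets containing $Q$ contains $R$ as well. We place $0$ below all active blocks, and denote the block containing $e$ by $[e]_i$. A pair $Q\prec R$ with no block strictly between is a \emph{cover}.

\subsection{Characterization of tight sets by exchanges}
Let $F$ span $H_i$. For a bridge $f$ of $F$, let $\delta_F(f)$ be the cut of $H_i$ between the two components of $F-f$. Call $U\subseteq E$ \emph{$F$-closed} if every $f\in F\cap U$ is a bridge of $F$ and satisfies $\delta_F(f)\subseteq U$. Then
\begin{equation}\label{eq:closed}
 |F\cap U|=c_i(U)\quad\Longleftrightarrow\quad U\text{ is $F$-closed}.
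\end{equation}
To see this, count the components of $F\setminus U$. There are at most $|F\cap U|+1$, with equality exactly when all edges of $F\cap U$ are bridges of $F$. In that case the edges between different components are those of the cuts $\delta_F(f)$ with $f\in F\cap U$. There are also at least $c_i(U)+1$ components, with equality exactly when $U$ contains all edges between different components.

If $B$ belongs to a maximum connector packing, every tight set $U$ of side $i$ has $|B\cap U|=c_i(U)$. By~\eqref{eq:closed}, the tight sets of side $i$ are therefore the $B$-closed sets with $|U|=k|B\cap U|$. This is the family used in~\cite[Section~4.2]{LXF}, so our blocks and orders are the same as theirs.

Choose a spanning tree of $H_i$ in each connector of a maximum packing, and call these disjoint trees $F_1,\ldots,F_k$. The \emph{exchange digraph} $\Gamma_i$ has node set $E\cup\{0\}$ and the following arcs:
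\begin{enumerate}
 \item $f\to e$ if $e\ne f$ and some $j$ has $f\in F_j$ and $e\in\delta_{F_j}(f)$,
 \item $e\to0$ if $e$ lies in none of the trees,
 \item $0\to e$ for every $e\in E$.
\end{enumerate}
The condition on $j$ in the first item says that $e\notin F_j$ and $f$ lies on the unique cycle of $F_j+e$.

\begin{lemma}\label{lem:blocks}
A set $U\subseteq E$ is tight on side $i$ if and only if no arc of $\Gamma_i$ leaves it. The blocks are the edge sets of the strongly connected components of $\Gamma_i$, with the ground block given by the component of $0$. Their order is reachability.
\end{lemma}
\begin{proof}
We have $|U|\ge\sum_j|F_j\cap U|\ge k\,c_i(U)$. By~\eqref{eq:closed}, equality holds throughout exactly when $U$ is covered by the trees and is $F_j$-closed for every $j$. This proves the first claim. Consequently, an edge from which $0$ is reachable lies in no tight set of side $i$. For any other edge $e$, the nodes reachable from $e$ form the smallest such set containing $e$. The remaining claims follow.
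\end{proof}

From now on we identify the two ground blocks, and regard active blocks of different sides as distinct even if they have the same edges. A \emph{price vector} $p$ assigns a real number to every block, with $p_0=0$. It is \emph{monotone} if $p_Q\le p_R$ whenever $Q\prec R$ on either side. Define $Lp\in\mathbb R^E$ by $(Lp)_e=p_{[e]_S}+p_{[e]_T}$. Then
\begin{equation}\label{eq:cone}
 K=\{Lp:p\text{ is a monotone price vector}\}.
\end{equation}
Indeed, if $U$ is tight on side $i$, give price one to the active blocks of that side inside $U$ and zero to all other blocks. This vector is monotone and has image $\chi^U$. Conversely, if $p$ is monotone, the sets $\{e:p_{[e]_i}\ge\alpha\}$ with $\alpha>0$ are tight by Lemma~\ref{lem:blocks}, and $Lp$ is a nonnegative combination of their incidence vectors.

\subsection{The block incidence graph}
Let $J$ be the multigraph whose vertices are the blocks and in which each $e\in E$ has ends $[e]_S$ and $[e]_T$. A block is \emph{rooted} if it lies in the component of $J$ containing $0$, and \emph{unrooted} otherwise. The two blocks of an edge are thus both rooted or both unrooted.

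For every rooted block $Q$ there is a vector $z_Q\in\mathbb Z^E$ such that
\begin{equation}\label{eq:rooted}
 z_Q^\top Lp=p_Q\qquad\text{for every price vector }p.
\end{equation}
To obtain these vectors, start with $z_0=0$ and grow a search tree in $J$. When an edge $e$ leads from $Q$ to a new block $R$, put $z_R=\chi^{\{e\}}-z_Q$.

\begin{lemma}\label{lem:cover}
In every cover $Q\prec R$, at least one of the two blocks is rooted.
\end{lemma}
\begin{proof}
We may assume that $Q$ and $R$ are active, say on side $i$. By Lemma~\ref{lem:blocks}, there is an arc $f\to e$ with $f\in Q$ and $e\in R$. So $f$ lies on the cycle $Z$ of some $F_j+e$. Since $R$ is active, $e$ belongs to a tree $F_l$. The cut $\delta_{F_l}(e)$ meets $Z$ in $e$, and hence in a second edge $g$. Both $e\to g$ and $g\to e$ are arcs, so $g\in R$.

Now $e,f,g$ are three distinct edges of the cycle $Z$. At most two of them meet the contracted vertex, so one of them is internal. This edge is not a loop in $H_i$. It is therefore a loop on the other side, where it lies in no tree and belongs to the ground block. In $J$ it joins $Q$ or $R$ to $0$.
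\end{proof}

\section{The nucleolus}

Let the core be nonempty. By Theorem~\ref{thm:core}, there is a nonempty tight set.

\subsection{Block heights and a feasible allocation}
Give a pair $Q\prec R$ length $1$ if both blocks are rooted, and length $\frac12$ otherwise. The \emph{height} $d_Q$ is the greatest length of a path of covers from $0$ to $Q$, with $d_0=0$. Put $h=Ld$, that is,
\[
 h_e=d_{[e]_S}+d_{[e]_T}\qquad(e\in E).
\]
The heights do not change if paths may also use other pairs $Q\prec R$, since such a pair has length at most one and can be replaced by two or more covers. In particular, $h$ is the vector of~\cite[Theorem~5.6]{LXF}, where all pairs $0\prec R$ are allowed.

For each active block $Q$, choose a longest path of covers from $0$ to $Q$, and let $Q^-$ be the last rooted block before $Q$ on it. By Lemma~\ref{lem:cover}, the path has no two consecutive unrooted blocks. Its part ending at $Q^-$ is again a longest path, so
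\begin{equation}\label{eq:height}
 d_Q-d_{Q^-}=\begin{cases}1,&\text{if $Q$ is rooted},\\ \tfrac12,&\text{if $Q$ is unrooted}.\end{cases}
\end{equation}
By induction, rooted blocks have heights in $\mathbb Z$ and unrooted blocks have heights in $\mathbb Z+\frac12$. The two blocks of an edge are of the same kind, so \emph{$h$ is integral}. Active blocks have positive height, and therefore
\begin{equation}\label{eq:dominate}
 h\ge\chi^U\qquad\text{for every tight set }U.
\end{equation}
Put $\varepsilon^*=k/h(E)$ and $\eta=\varepsilon^*h$. Since $d$ is monotone, Theorem~\ref{thm:core} and~\eqref{eq:cone} give $\eta\in\Core$.

\begin{lemma}\label{lem:feasible}
Every unfixed coalition $C$ satisfies $\ex(C,\eta)\ge\varepsilon^*$.
\end{lemma}
\begin{proof}
The $k$ connectors of a maximum packing each receive at least one from $\eta$, and together at most $k$. So any one of them, say $B$, has $\varepsilon^*h(B)=1$. Hence
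\[
 \ex(C,\eta)=\varepsilon^*\bigl(h(C)-v(C)h(B)\bigr)
\]
is a nonnegative integer multiple of $\varepsilon^*$. Suppose that it is zero, and take any $x=Lp\in\Core$. Since $d_Q<d_R$ whenever $Q\prec R$, the price vector $(1+t)\varepsilon^*d-tp$ is monotone for small $t>0$. Thus $(1+t)\eta-tx$ is in the core. The excess of $C$ at this point is $-t\ex(C,x)$, which forces $\ex(C,x)=0$. So $C$ is fixed, a contradiction.
\end{proof}

\subsection{Integer forms and the nucleolus}
Call $z\in\mathbb Z^E$ a \emph{step} if $z^\top h=1$ and $z^\top y\ge0$ for all $y\in K$.

\begin{lemma}\label{lem:step}
Suppose that the core has more than one allocation, and let $(x,\varepsilon)$ be feasible for $(\mathrm{LP}_2)$. Then $z^\top x\ge\varepsilon$ for every step $z$.
\end{lemma}
\begin{proof}
Take the coalitions that Lemma~\ref{lem:sum} gives for $z$. Their excesses at $x$ are nonnegative, so it suffices that one of them is unfixed. If all are fixed, then $z^\top y=z^\top\eta=k/h(E)$ for every $y\in\Core$. For a nonempty tight set $U$, the choice $y=k\chi^U/|U|$ gives $z(U)=|U|/h(E)$. This number is a positive integer, so $|U|\ge h(E)$, and~\eqref{eq:dominate} yields $\chi^U=h$. Then $K$ is a ray and the core is a single point, a contradiction.
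\end{proof}

\begin{theorem}\label{thm:main}
If the core is nonempty, the nucleolus is
\[
 \eta=\frac{k}{h(E)}\,h .
\]
If the core has more than one allocation, then $(\eta,k/h(E))$ is the unique optimal solution of $(\mathrm{LP}_2)$. The nucleolus is computed by one maximum connector packing, followed by graph searches and longest paths in two acyclic digraphs. The work after the packing takes $O(m^2)$ operations.
\end{theorem}
\begin{proof}
Since $\eta\in\Core$, the formula holds if the core is a single point. Otherwise $(\eta,\varepsilon^*)$ is feasible for $(\mathrm{LP}_2)$ by Lemma~\ref{lem:feasible}. We show that every feasible $(x,\varepsilon)$ satisfies $x\ge\varepsilon h$.

By~\eqref{eq:rooted}, the following identities hold for every price vector $p$. If $Q$ is a rooted active block, then
\[
 (z_Q-z_{Q^-})^\top Lp=p_Q-p_{Q^-}.
\]
If $e$ is an edge whose blocks $Q$ and $R$ are unrooted, then
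\[
 (\chi^{\{e\}}-z_{Q^-}-z_{R^-})^\top Lp=(p_Q-p_{Q^-})+(p_R-p_{R^-}).
\]
Both right sides are nonnegative for monotone $p$, and they equal one for $p=d$ by~\eqref{eq:height}. In view of~\eqref{eq:cone}, both integer vectors on the left are steps.

Now write $x=Lp$ and apply Lemma~\ref{lem:step}. Steps of the first kind give $p_Q\ge p_{Q^-}+\varepsilon$, so by induction $p_Q\ge\varepsilon d_Q$ for every rooted block $Q$. Hence $x_e\ge\varepsilon h_e$ if the blocks of $e$ are rooted. If its blocks $Q$ and $R$ are unrooted, the step of the second kind gives
\[
 x_e\ge\varepsilon+p_{Q^-}+p_{R^-}\ge\varepsilon(1+d_{Q^-}+d_{R^-})=\varepsilon h_e .
\]
Adding over all edges, we get $k\ge\varepsilon h(E)$. Thus $\varepsilon\le\varepsilon^*$, and equality forces $x=\varepsilon^*h$. So $(\eta,\varepsilon^*)$ is the only optimal solution, and $\eta$ is the nucleolus.

For the computation, find a maximum connector packing in polynomial time~\cite{Keij} and choose the trees on each side. The $k$ trees of a side have at most $m$ edges in total, so $\Gamma_i$ is built in $O(m^2)$ operations by tracing, for each edge, the path between its ends in each tree. Its strongly connected components are the blocks by Lemma~\ref{lem:blocks}, and a search in $J$ finds the rooted ones. Contracting the components gives an acyclic digraph whose arcs are pairs $Q\prec R$ and include all covers. Longest paths from $0$ in this digraph give the heights. Each of these tasks takes time linear in the size of the two digraphs.
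\end{proof}

The proof also explains what $h$ is. It lies in the relative interior of $K$, because $d$ increases strictly along both orders. If $x$ is any integer point of this relative interior, then $z^\top x$ is a positive integer for every step $z$, and the argument above with $\varepsilon=1$ gives $x\ge h$. So $h$ is the componentwise least integer point in the relative interior of the cone generated by the core.

\begin{example}[A square with a doubled edge]
Let $S=\{s_1,s_2\}$ and $T=\{t_1,t_2\}$. Take two parallel edges $a,a'$ between $s_1$ and $t_1$, and the edges $b=s_2t_2$, $f=s_1s_2$ and $g=t_1t_2$. The connectors $\{a,b\}$ and $\{a',f,g\}$ form a maximum packing, so $k=2$. The two orders are
\[
 0\prec\{a,a'\}\prec\{b,g\}\quad\text{on side }S,\qquad
 0\prec\{a,a'\}\prec\{b,f\}\quad\text{on side }T.
\]
The two blocks $\{a,a'\}$ are unrooted and have height $\frac12$. The other two active blocks are rooted and have height $1$. Thus $h_b=2$ and $h_e=1$ for the other four edges. The nucleolus pays $2/3$ to $b$ and $1/3$ to every other edge, and $(\mathrm{LP}_2)$ has value $1/3$. The upper bound can also be seen directly, since the singletons $a'$, $f$ and $g$ are unfixed and share one unit throughout the core.
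\end{example}

\end{document}
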